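\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Non-additivity of the minimal Wigner entropy]{The minimal Wigner entropy at fixed energy is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wigner entropy of a quantum state with non-negative Wigner function is the Shannon entropy of that function. It was conjectured to be minimised by the vacuum, but one-mode counterexamples have recently been found. We ask whether the many-mode minimisation problem reduces to the one-mode problem, and prove that under a constraint on the mean photon number it does not. With $e$ photons per mode, tensor products of Wigner-positive states on blocks of bounded size, and their mixtures, lie below the vacuum entropy by at most a power of $e$ per mode. We construct correlated states that lie below it by at least $c/(L^6\ln L)$ per mode, where $L=\ln(1/e)$. Hence the minimal entropy is not additive, no fixed number of modes determines its regularisation, and the power law that governs one mode at low energy has no dimension-free counterpart. We also show that the number of modes needed to overcome this power law is exactly of the order of the logarithm of the inverse energy.
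\end{abstract}

\tableofcontents

\section{Introduction}

When the Wigner function $W_\rho$ of an $n$-mode quantum state $\rho$ is non-negative, it is a probability density on phase space. Such states are called Wigner-positive states (WPS), and their \emph{Wigner entropy} is
$$
h(\rho)=-\int_{\RE^{2n}} W_\rho\ln W_\rho .
$$
All pure Gaussian states have $h=n(1+\ln\pi)$. The Wigner entropy conjecture \cite{HJC,VHC} asserted that no WPS has a smaller entropy. This would have strengthened both the entropic uncertainty relation \cite{BBM} and the Wehrl--Lieb inequality \cite{Lieb}. The weaker bound $h\ge n\ln(2\pi)$ holds for all WPS, and the analogue of the conjecture is true for R\'enyi entropies of order at least two \cite{DP}.

The conjecture was disproved in 2026 by He \cite{He} and by Van Herstraeten, Cerf and Chabaud \cite{VHCC}. He also determined the size of the violation at low energy. For one mode with small mean photon number $E$, the largest entropy deficit is of order
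\begin{equation}\label{HeLaw}
E^{\gamma_0}\,[\ln(1/E)]^{-\beta_0},\qquad \gamma_0\simeq0.7412,\quad \beta_0\simeq 0.5861 .
\end{equation}
The same paper observes that, since $\gamma_0<1$, tensor products of one-mode states can have a diverging total deficit and a vanishing total energy. The deficit per mode of these products is still a power of the energy per mode.

\subsection{Overview}

If the conjecture had been true in every dimension, the minimal entropy would have been additive, because the many-mode vacuum is a product state. Its failure raises the question of whether correlations between modes can lower the entropy further. The usual argument for additivity, based on the chain rule, is not available: conditioning a Wigner function on a phase-space point of one mode does not in general produce the Wigner function of a state.

Let $H_n(E)$ be the infimum of $h(\rho)$ over the $n$-mode WPS with total mean photon number at most $E$, and let
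$$
\Delta_n(E)=n(1+\ln\pi)-H_n(E)
$$
be the corresponding deficit. We consider two problems.

\begin{problem}[Additivity]\label{prob:add}
Can $H_n(E)$ always be approached by tensor products of one-mode WPS, or by mixtures of such products? If not, is there a fixed number $m$ such that products of $m$-mode WPS suffice?
\end{problem}

\begin{problem}[Dimension-free stability]\label{prob:stab}
Does a power law such as \eqref{HeLaw} hold uniformly in the number of modes? That is, are there $C,\gamma>0$ with $\Delta_n(ne)\le Cn\,e^{\gamma}$ for all $n$ and all energies per mode $e>0$?
\end{problem}

We answer all three questions in the negative.

Our construction uses the mechanism identified in \cite{He}: the deficit is a relative entropy minus twice the energy, and a coherence between the vacuum and a state with $k$ photons can increase the first term more than the second. A coherence of amplitude $t$ costs an energy $kt^2$, whereas the relative change that it produces in the Wigner function has mean square of order $2^kt^2$. For one mode, this change is very unevenly spread over phase space, so positivity forces $2^kt^2$ to be exponentially small in $k$.

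Two effects remove this restriction when there are many modes. The Wigner function of the vacuum concentrates near a sphere, and a random homogeneous polynomial is nowhere much larger than its root mean square on that sphere. The perturbed Wigner function can then be negative only far outside the sphere, where it is corrected by a thermal state of exponentially small weight. Random choices play a similar role in the counterexamples to additivity of the minimum output entropy of quantum channels \cite{Hastings,HW}.

\subsection{Summary of results}

For $m\le n$, let $\PP_{n,m}$ be the set of $n$-mode states of finite energy that are finite mixtures of tensor products of WPS, with each factor acting on at most $m$ modes. The partition of the modes may differ from one term of the mixture to another.

\medskip

\textbf{1. Fixed number of modes.}
\begin{itemize}
\item For all $n$ and $E$ we have $\Delta_n(E)\le 5\cdot3^nE^{1/5}$ (Theorem \ref{upper}).
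\smallskip
\item A state in $\PP_{n,m}$ with at most $e$ photons per mode has a deficit of at most $5\cdot 3^m e^{1/5}$ per mode (Corollary \ref{products}).
\end{itemize}

\medskip

\textbf{2. Growing number of modes.}
\begin{itemize}
\item Let $E$ be small, $L=\ln(1/E)$ and $150^2L\le n\le 1/E$. Then (Theorem \ref{lower})
$$
\Delta_n(E)\ \ge\ \frac{10^{-6}}{n\ln L}\,\exp\Bigl(-150\sqrt{L^3/n}\Bigr).
$$
In particular, $\lceil L^3\rceil$ modes give a deficit of at least $c/(L^3\ln L)$.
\end{itemize}

\medskip

\textbf{3. Failure of additivity.}
\begin{itemize}
\item For every $m$ and every sufficiently small energy per mode, some WPS has a lower entropy than all the states of $\PP_{n,m}$ that obey the same energy constraint. The minimum of $h(\rho)+\beta E(\rho)$ is likewise not additive for large $\beta$ (Theorem \ref{main}).
\smallskip
\item The regularised deficit per mode is at least $c/(L^6\ln L)$, with $L=\ln(1/e)$. No dimension-free power law holds (Corollary \ref{regularised}).
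\smallskip
\item For fixed $0<\gamma<1/5$, the least number of modes for which $\Delta_n(E)\ge E^\gamma$ is of exact order $\ln(1/E)$. Products of one-mode states need at least a power of $1/E$ modes (Corollary \ref{modes}).
\end{itemize}

\medskip

The numerical constants have not been optimised. All the results involve an energy constraint or an energy penalty. We do not decide whether the unconstrained infimum is additive (see Conjecture \ref{conj}).

\subsection{Notation}

We set $\hbar=1$ and identify $\RE^{2n}$ with $\CO^n$ through $z_j=x_j+ip_j$. Integrals are taken with respect to Lebesgue measure on $\RE^{2n}$. The Fock states are $\ket\nu$, $\nu\in\IN_0^n$, and we use the multi-index notation $|\nu|$, $\nu!$ and $z^\nu$. The $k$-photon subspace is
$$
\F_k=\operatorname{span}\{\ket\nu:\ |\nu|=k\},\qquad d_k=\dim\F_k=\binom{n+k-1}{k}\ge\frac{n^k}{k!}.
$$
The \emph{energy} of a state is its mean photon number $E(\rho)=\sum_\nu|\nu|\,\bra\nu\rho\ket\nu$. We write $\D_+^n$ for the set of $n$-mode WPS of finite energy. The italic letter $e$ always denotes an energy per mode, and the exponential function is written $\exp$.

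\section{Preliminaries}

\subsection{Wigner functions}

The Wigner function of a trace-class operator $A$ with integral kernel $K_A$ is
$$
W_A(x,p)=\frac1{(2\pi)^n}\int_{\RE^n}\exp(-ip\cdot y)\,K_A\Bigl(x+\frac y2,x-\frac y2\Bigr)\,dy .
$$
The facts in this subsection are standard (see, for example, \cite{Folland}). For every state $\rho$ and every self-adjoint $A$,
\begin{equation}\label{basic}
|W_\rho|\le\pi^{-n},\qquad \int W_A^2=(2\pi)^{-n}\tr A^2 .
\end{equation}
If $\rho\in\D_+^n$, then $W_\rho$ is a probability density and
\begin{equation}\label{moment}
\int|z|^2\,W_\rho=n+2E(\rho).
\end{equation}
The vacuum $\ket0\bra0$ and the thermal state $\tau_\delta$ of energy $n\delta/2$ have the Wigner functions
$$
W_0(z)=\pi^{-n}\exp(-|z|^2),\qquad W_{\tau_\delta}(z)=\bigl(\pi(1+\delta)\bigr)^{-n}\exp\Bigl(-\frac{|z|^2}{1+\delta}\Bigr),
$$
so that
\begin{equation}\label{thermal}
\frac{W_{\tau_\delta}(z)}{W_0(z)}=\exp\Bigl(\frac{\delta\,|z|^2}{1+\delta}-n\ln(1+\delta)\Bigr).
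\end{equation}

For one mode, $W_{\ket i\bra j}/W_0$ is a polynomial of degree $i+j$ in $(x,p)$, and
\begin{equation}\label{Fock}
\frac{W_{\ket0\bra j}(z)}{W_0(z)}=\frac{(\sqrt2\,z)^j}{\sqrt{j!}},\qquad
\frac{W_{\ket j\bra j}(z)}{W_0(z)}=(-1)^j\mathsf L_j(2|z|^2),\qquad
\frac{W_{\ket i\bra j}(0)}{W_0(0)}=(-1)^j\delta_{ij}.
\end{equation}
Here $\mathsf L_j$ is the Laguerre polynomial:
\begin{equation}\label{Laguerre}
\mathsf L_j(y)=\sum_{i=0}^j\binom ji\frac{(-y)^i}{i!},\qquad
\sum_{j\ge0}\mathsf L_j(y)s^j=\frac1{1-s}\exp\Bigl(-\frac{ys}{1-s}\Bigr)\quad(|s|<1).
\end{equation}

To a vector $\psi=\sum_{|\nu|=k}\psi_\nu\ket\nu\in\F_k$ we associate the two polynomials
$$
P_\psi(z)=\sum_{|\nu|=k}\overline{\psi_\nu}\,\frac{z^\nu}{\sqrt{\nu!}},\qquad
Q_\psi(z)=\frac{W_{\ket\psi\bra\psi}(z)}{W_0(z)} .
$$
The first is holomorphic and homogeneous of degree $k$. By \eqref{Fock} and the orthogonality of the monomials,
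\begin{equation}\label{cross}
W_{\ket0\bra\psi}=2^{k/2}P_\psi W_0,\qquad \int|P_\psi|^2W_0=\|\psi\|^2 .
\end{equation}
The second is real and has degree at most $2k$.

Finally, every $U\in\mathrm U(n)$ is implemented by a unitary operator (a passive interferometer) that preserves each $\F_k$ and acts on Wigner functions by $W\mapsto W\circ U^{-1}$. A scalar matrix $U$ acts on $\F_k$ as a phase. Hence $Q_\psi(\omega z)=Q_\psi(z)$ whenever $|\omega|=1$.

\subsection{The entropy deficit}

For $\rho\in\D_+^n$ we define
$$
\Delta(\rho)=n(1+\ln\pi)-h(\rho),\qquad D(\rho)=\int W_\rho\ln\frac{W_\rho}{W_0}.
$$
Then $\Delta_n(E)=\sup\{\Delta(\rho):\rho\in\D_+^n,\ E(\rho)\le E\}$. The functional $\Delta$ is convex and is additive on tensor products. By \eqref{basic}, it satisfies $\Delta(\rho)\le n$. Since $-\ln W_0=n\ln\pi+|z|^2$, Eq.~\eqref{moment} gives the identity used in \cite{He}:
\begin{equation}\label{identity}
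\Delta(\rho)=D(\rho)-2E(\rho).
\end{equation}

We will use the following pointwise estimates for the relative entropy.

\begin{lemma}\label{pointwise}
Let $\rho\in\D_+^n$, $W=W_\rho$ and $J=W\ln(W/W_0)-W+W_0$. Then $D(\rho)=\int J$, and
$$
\bigl(\sqrt W-\sqrt{W_0}\bigr)^2\ \le\ J\ \le\ \min\Bigl\{\frac{(W-W_0)^2}{W_0},\ |z|^2W+W_0\Bigr\}.
$$
\end{lemma}

\begin{proof}
Both $W$ and $W_0$ have integral one, so $D(\rho)=\int J$. Put $y=W/W_0$. The lower bound follows from $y\ln y\ge2(y-\sqrt y)$, and the first upper bound from $\ln y\le y-1$. The second upper bound follows from \eqref{basic}, which gives $y\le\exp(|z|^2)$.
\end{proof}

\subsection{Polynomials on a ball}

Let $B_R$ be the closed ball of radius $R$ centred at the origin of $\RE^{2n}$.

\begin{lemma}\label{poly}
For each $k\ge1$ there is a set $\mathcal N\subset B_R$ with at most $(1+16k^2)^{2n}$ points, such that every real polynomial $f$ of degree at most $2k$ on $\RE^{2n}$ satisfies:
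\begin{enumerate}
\item[\bf(A)] $\sup_{B_R}|f|\le2\max_{\mathcal N}|f|$.
\smallskip
\item[\bf(B)] $|f(z)|\le(2|z|/R)^{2k}\sup_{B_R}|f|$ whenever $|z|\ge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(A)} Kellogg's inequality \cite{Kellogg} states that a real polynomial of degree at most $d$ satisfies $|\nabla f|\le d^2R^{-1}\sup_{B_R}|f|$ on $B_R$. Let $\mathcal N$ be a maximal $R/(8k^2)$-separated subset of $B_R$. A comparison of volumes gives the bound on its cardinality. Every point of $B_R$ is within distance $R/(8k^2)$ of $\mathcal N$, and so $\sup_{B_R}|f|\le\max_{\mathcal N}|f|+\frac12\sup_{B_R}|f|$.

\smallskip
{\bf(B)} Restrict $f$ to the line through $0$ and $z$. A real polynomial of degree at most $d$ that is bounded by one on $[-1,1]$ is bounded at $y\ge1$ by the Chebyshev polynomial $T_d(y)\le(2y)^d$ \cite{Rivlin}.
\end{proof}

\section{Wigner entropy with a fixed number of modes}

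In this section we bound the deficit by a power of the energy. For $n=1$ the bound is weaker than \eqref{HeLaw}, but we need it for all $n$.

\begin{theorem}\label{upper}
For all $n\ge1$ and $E\ge0$ we have $\Delta_n(E)\le5\cdot3^nE^{1/5}$.
\end{theorem}

\begin{proof}
If $E=0$ the only admissible state is the vacuum, and if $E\ge1$ the claim follows from $\Delta(\rho)\le n$. Let then $0<E<1$, and let $\rho\in\D_+^n$ satisfy $E(\rho)\le E$. We put
$$
W=W_\rho,\qquad T=\tfrac12\ln(1/E),\qquad \Omega=\{z:|z|^2\le T\}.
$$

We first estimate the contribution of $\Omega$ to $D(\rho)$. Since
$$
\tr\bigl(\rho-\ket0\bra0\bigr)^2\le2\bigl(1-\bra0\rho\ket0\bigr)\le2E,
$$
Lemma \ref{pointwise} and Eq.~\eqref{basic} give
\begin{equation}\label{inside}
\int_\Omega J\le\int_\Omega\frac{(W-W_0)^2}{W_0}\le\pi^n\exp(T)\,(2\pi)^{-n}\,2E\le E^{1/2}.
\end{equation}

Outside $\Omega$ we use the second upper bound of Lemma \ref{pointwise}. By \eqref{moment},
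$$
\int_{\Omega^c}|z|^2W=2E(\rho)+\int_{\Omega^c}|z|^2W_0+\int_\Omega|z|^2(W_0-W).
$$
By the Cauchy--Schwarz inequality and \eqref{inside}, the last integral is at most $TE^{1/4}$. Moreover,
$$
\int_{\Omega^c}(|z|^2+1)W_0\le\exp(-T/2)\int(|z|^2+1)\exp(|z|^2/2)\,W_0=(2n+1)2^nE^{1/4}.
$$
Adding the two contributions and using \eqref{identity}, we get
$$
\Delta(\rho)\le E^{1/2}+TE^{1/4}+(2n+1)2^nE^{1/4}.
$$
Since $TE^{1/20}\le4$ and $(2n+1)2^n\le3^{n+1}$, the right-hand side is at most $(5+3^{n+1})E^{1/5}\le5\cdot3^nE^{1/5}$.
\end{proof}

The bound extends to mixtures of products, with a constant that depends only on the size of the factors.

\begin{corollary}\label{products}
If $\rho\in\PP_{n,m}$ and $E(\rho)\le ne$, then $\Delta(\rho)\le5\cdot3^m\,n\,e^{1/5}$.
\end{corollary}

\begin{proof}
Consider first a product $\rho=\rho_1\otimes\dots\otimes\rho_r$, where $r\le n$. By Theorem \ref{upper} and the concavity of $y\mapsto y^{1/5}$,
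$$
\Delta(\rho)\le5\cdot3^m\sum_{j=1}^rE(\rho_j)^{1/5}\le5\cdot3^m\,n^{4/5}E(\rho)^{1/5}.
$$
The left-hand side is convex in $\rho$ and the right-hand side is concave. Hence the inequality between them also holds for mixtures.
\end{proof}

\section{Wigner entropy with a growing number of modes}

We now construct states with a large deficit. Throughout this section, $k$ and $n$ are integers and
\begin{equation}\label{parameters}
k\ge2,\qquad n\ge16k,\qquad \delta=4\sqrt{k/n}\le1,\qquad R^2=n(1+\delta).
\end{equation}
Note that $n\delta\ge k$ and $k^2/n\le k\delta/16$.

\subsection{Random states with $k$ photons}

For fixed $z$, the map $\psi\mapsto Q_\psi(z)$ is a Hermitian form on $\F_k$. We write it as $Q_\psi(z)=\bra\psi M(z)\ket\psi$, and start by estimating the trace and the Hilbert--Schmidt norm $\|\cdot\|_2$ of $M(z)$.

\begin{lemma}\label{kernel}
Let $\Lambda=2^kd_k\exp(2k\delta)$. For all $z\in B_R$ we have:
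\begin{enumerate}
\item[\bf(A)] $\|M(z)\|_2\le\Lambda$.
\smallskip
\item[\bf(B)] $|\tr M(z)|\le2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\mathrm U(n)$-covariance, the spectrum of $M(z)$ depends only on $|z|$. We may thus assume that $z=(z_1,0,\dots,0)$. By the last identity in \eqref{Fock}, $W_{\ket\nu\bra{\nu'}}(z)$ vanishes unless $\nu_j=\nu'_j$ for all $j\ge2$. Since $|\nu|=|\nu'|=k$, this forces $\nu=\nu'$, and so $M(z)$ is diagonal in the Fock basis. With $y=2|z|^2$, its eigenvalues are
\begin{equation}\label{spectrum}
(-1)^k\mathsf L_{k-i}(y),\quad\text{with multiplicity }\binom{n-2+i}{i},\qquad 0\le i\le k .
\end{equation}
Here $i$ is the number of photons outside the first mode, and $0\le y\le2n(1+\delta)\le4n$.

\medskip
{\bf(A)} Since $j!/l!\le j^{j-l}$ for $l\le j$, Eq.~\eqref{Laguerre} gives $|\mathsf L_j(y)|\le(y+j)^j/j!$. Let $X=2n(1+\delta)+k$. Then
$$
|\mathsf L_{k-i}(y)|\le\frac{X^{k-i}}{(k-i)!}\le\frac{X^k}{k!}\Bigl(\frac kX\Bigr)^i,\qquad\binom{n-2+i}{i}\le\frac{(2n)^i}{i!}.
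$$
We sum the squares of the eigenvalues and use $X\ge2n$:
$$
\|M(z)\|_2^2\le\Bigl(\frac{X^k}{k!}\Bigr)^2\exp\Bigl(\frac{2nk^2}{X^2}\Bigr)\le\Bigl(\frac{X^k}{k!}\Bigr)^2\exp\Bigl(\frac{k^2}{2n}\Bigr).
$$
Since $d_k\ge n^k/k!$, it follows that
$$
\frac{\|M(z)\|_2}{d_k}\le2^k\Bigl(1+\delta+\frac k{2n}\Bigr)^k\exp\Bigl(\frac{k^2}{4n}\Bigr)\le2^k\exp\Bigl(k\delta+\frac{3k^2}{4n}\Bigr)\le2^k\exp(2k\delta).
$$

\medskip
{\bf(B)} By \eqref{Laguerre} and \eqref{spectrum}, $(-1)^k\tr M(z)$ is the coefficient of $s^k$ in
$$
(1-s)^{-n}\exp\Bigl(-\frac{ys}{1-s}\Bigr)=\exp\Bigl(\sum_{j\ge1}\Bigl(\frac nj-y\Bigr)s^j\Bigr).
$$
We have $|n-y|\le n(1+2\delta)$, and $|n/j-y|\le4n$ for $j\ge2$. On the circle $|s|=k/n\le1/16$, the modulus of the exponent is therefore at most
$$
k(1+2\delta)+\frac{4n|s|^2}{1-|s|}\le k+2k\delta+\frac{5k}{16}.
$$
We apply Cauchy's estimate on this circle, together with $d_k\ge n^k/k!$ and $k!\le\sqrt k\,k^k\exp(1-k)$. This gives
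$$
\frac{|\tr M(z)|}{d_k}\le\sqrt k\,\exp\Bigl(1+\frac{5k}{16}\Bigr)\exp(2k\delta).
$$
The claim follows because $\sqrt k\exp(1+5k/16)\le2^{k+1}$ for all $k\ge2$.
\end{proof}

Next we select a vector for which both $P_\psi$ and $Q_\psi$ are controlled on the whole of $B_R$. The argument is the classical one for sup-norm bounds on random polynomials \cite{Kahane}.

\begin{lemma}\label{flat}
Let $K=104\,n\ln k\,\exp(2k\delta)$. There is a unit vector $\psi\in\F_k$ such that
$$
|P_\psi(z)|^2\le K\quad\text{and}\quad|Q_\psi(z)|\le2^kK\qquad\text{for all }z\in B_R .
$$
\end{lemma}

\begin{proof}
Let $g\in\F_k$ have independent standard complex Gaussian coordinates. Fix $z\in B_R$ and $u>0$.

The random variable $P_g(z)$ is a centred complex Gaussian, with
$$
\mathbb E|P_g(z)|^2=\frac{|z|^{2k}}{k!}\le d_k(1+\delta)^k\le2^{-k}\Lambda .
$$
Hence
\begin{equation}\label{tailP}
\mathbb P\bigl(|P_g(z)|^2>2^{-k}\Lambda u\bigr)\le\exp(-u).
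\end{equation}

Let $\lambda_j$ be the eigenvalues of $M(z)$. Then $Q_g(z)-\tr M(z)$ has the distribution of $\sum_j\lambda_j(\xi_j-1)$, where the $\xi_j$ are independent exponential variables of mean one. For $|a|\le\frac12$ we have
$$
\mathbb E\exp\bigl(a(\xi_j-1)\bigr)=\frac{\exp(-a)}{1-a}\le\exp(a^2).
$$
By Lemma \ref{kernel}-A we may take $a=\pm\lambda_j/(2\Lambda)$, and we obtain
$$
\mathbb E\exp\Bigl(\pm\frac{Q_g(z)-\tr M(z)}{2\Lambda}\Bigr)\le\exp(1/4)\le\frac32 .
$$
Markov's inequality and Lemma \ref{kernel}-B then give
\begin{equation}\label{tailQ}
\mathbb P\bigl(|Q_g(z)|>2\Lambda(1+u)\bigr)\le3\exp(-u).
\end{equation}

Let $\mathcal N$ be the set of Lemma \ref{poly}, and choose $u=2n\ln(1+16k^2)+3$. The probability that one of the events in \eqref{tailP} and \eqref{tailQ} occurs at some point of $\mathcal N$ is at most $4\exp(-3)<1/4$. Since $\|g\|^2$ has mean and variance $d_k\ge n\ge32$, we also have $\mathbb P(\|g\|^2<d_k/2)\le4/d_k\le1/8$. Hence there is a vector $g$ for which none of these events occurs.

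Put $\psi=g/\|g\|$. Both $|P_\psi|^2$ and $Q_\psi$ are real polynomials of degree at most $2k$. By Lemma \ref{poly}-A, on $B_R$ we have
$$
|P_\psi|^2\le4u\exp(2k\delta),\qquad|Q_\psi|\le2^k\cdot8(1+u)\exp(2k\delta).
$$
Finally, $1+u\le13\,n\ln k$ for $k\ge2$ and $n\ge32$.
\end{proof}

\subsection{Construction of the states}

Let $\psi$ and $K$ be as in Lemma \ref{flat}, and set
$$
\varepsilon=\frac1{8\sqrt K},\qquad t=2^{-k/2}\varepsilon,\qquad b=\exp(-2k),\qquad Z=1+t^2+b .
$$
We define the state
\begin{equation}\label{state}
\rho_{n,k}=\frac1Z\Bigl(\ket\phi\bra\phi+b\,\tau_\delta\Bigr),\qquad\ket\phi=\ket0+t\ket\psi .
\end{equation}
The thermal term restores Wigner positivity. As in \cite{CCD}, where states are mixed with the vacuum, the weight needed for this is read off from the ratio of the two Wigner functions. We use a slightly wider Gaussian, which allows the weight to be exponentially small.

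\begin{theorem}\label{construction}
Assume \eqref{parameters}. The state $\rho=\rho_{n,k}$ has the following properties:
\begin{enumerate}
\item[\bf(A)] $E(\rho)\le n\,2^{-k}$.
\smallskip
\item[\bf(B)] $W_\rho(z)>0$ for all $z$.
\smallskip
\item[\bf(C)] $\displaystyle\Delta(\rho)\ge\frac{\exp\bigl(-8\sqrt{k^3/n}\bigr)}{6\cdot10^4\,n\ln k}-n\,2^{1-k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(A)} Since $Z\ge1$, $\varepsilon^2\le1/64$ and $b\le2^{-k}$,
$$
E(\rho)\le kt^2+\frac{bn\delta}2\le2^{-k}\Bigl(\frac k{64}+\frac n2\Bigr)\le n\,2^{-k}.
$$

\medskip
{\bf(B)} By \eqref{cross},
\begin{equation}\label{Wrho}
Z\,\frac{W_\rho}{W_0}=1+f+b\,\frac{W_{\tau_\delta}}{W_0},\qquad f=2\varepsilon\operatorname{Re}P_\psi+2^{-k}\varepsilon^2Q_\psi .
\end{equation}
Lemma \ref{flat} gives $|f|\le\frac14+\frac1{64}\le\frac12$ on $B_R$. Hence $W_\rho>0$ on $B_R$.

Now let $|z|^2=R^2y$ with $y\ge1$. The polynomial $f$ is real and has degree at most $2k$, so Lemma \ref{poly}-B yields
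$$
|f(z)|\le\tfrac12(4y)^k\le\tfrac12\,4^k\exp\bigl(k(y-1)\bigr).
$$
On the other hand, $\delta-\ln(1+\delta)\ge\delta^2/4$ for $0\le\delta\le1$, and $n\delta^2/4=4k$. Using \eqref{thermal} and $n\delta\ge k$, we get
$$
b\,\frac{W_{\tau_\delta}(z)}{W_0(z)}=\exp\Bigl(-2k+n\delta(y-1)+n\bigl(\delta-\ln(1+\delta)\bigr)\Bigr)\ge\exp(2k)\exp\bigl(k(y-1)\bigr).
$$
Since $\exp(2)>4$, this exceeds $|f(z)|$. Thus $W_\rho>0$ outside $B_R$ as well.

\medskip
{\bf(C)} Let $\Omega=\{z:|z|^2\le n+k\}$, which is contained in $B_R$. Since $\ln(1+\delta)\ge\delta/(1+\delta)$, Eq.~\eqref{thermal} shows that $W_{\tau_\delta}/W_0\le\exp(k)$ on $\Omega$. By \eqref{Wrho}, we then have $W_\rho\le(\frac32+\exp(-k))W_0\le2W_0$ on $\Omega$. Therefore $(\sqrt{W_\rho}+\sqrt{W_0})^2\le6W_0$ there, and Lemma \ref{pointwise} gives
\begin{equation}\label{Hellinger}
D(\rho)\ge\int_\Omega\bigl(\sqrt{W_\rho}-\sqrt{W_0}\bigr)^2\ge\frac16\int_\Omega\Bigl(\frac{W_\rho}{W_0}-1\Bigr)^2W_0 .
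\end{equation}

By \eqref{Wrho} we can write
$$
\frac{W_\rho}{W_0}-1=\frac{2\varepsilon}Z\operatorname{Re}P_\psi+S,
$$
where $S$ is invariant under $z\mapsto\omega z$ for $|\omega|=1$. The set $\Omega$ and the function $W_0$ have the same invariance, whereas $P_\psi(\omega z)=\omega^kP_\psi(z)$. The average over $\omega$ of the square in \eqref{Hellinger} is thus $2\varepsilon^2Z^{-2}|P_\psi|^2+S^2$, and so
$$
D(\rho)\ge\frac{\varepsilon^2}{3Z^2}\int_\Omega|P_\psi|^2W_0 .
$$
By \eqref{cross}, $|P_\psi|^2W_0$ is a probability density. Since $P_\psi$ is homogeneous, $|z|^2$ follows under this density the Gamma distribution with shape $n+k$ and scale one. The median of a Gamma distribution is smaller than its mean \cite{CR}, so the last integral is at least $1/2$. Using $Z\le1.04$, we conclude that
$$
D(\rho)\ge\frac{\varepsilon^2}8=\frac1{512\,K}.
$$
The claim now follows from \eqref{identity} and (A), because $2k\delta=8\sqrt{k^3/n}$ and $512\cdot104\le6\cdot10^4$.
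\end{proof}

It remains to choose $k$ in terms of the energy.

\begin{theorem}\label{lower}
There is $E_0>0$ with the following property. Let $0<E<E_0$ and $L=\ln(1/E)$, and let $n$ be an integer with $150^2L\le n\le1/E$. Then
$$
\Delta_n(E)\ge\frac{10^{-6}}{n\ln L}\exp\Bigl(-150\sqrt{L^3/n}\Bigr).
$$
\end{theorem}

\begin{proof}
We may assume that $L\ge7$. Take $k=\lceil6L\rceil\le7L$. Then \eqref{parameters} holds, and
$$
n\,2^{-k}\le\exp\bigl((1-6\ln2)L\bigr)\le E^3 .
$$
By Theorem \ref{construction}, $\rho_{n,k}$ is a WPS of energy at most $E$. Since $8\cdot7^{3/2}\le150$ and $\ln k\le2\ln L$, its deficit is at least $A-2E^3$, where
$$
A=\frac{\exp\bigl(-150\sqrt{L^3/n}\bigr)}{1.2\cdot10^5\,n\ln L}.
$$
The assumptions on $n$ give $150\sqrt{L^3/n}\le L$ and $1/n\ge E$. Hence $A\ge E^2/(1.2\cdot10^5\ln L)$, which is larger than $4E^3$ for small $E$. Thus $\Delta_n(E)\ge A/2$, which implies the stated bound.
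\end{proof}

For small $E$, the choice $n=\lceil L^3\rceil$ is admissible in Theorem \ref{lower}. We obtain an absolute constant $c_1>0$ such that
\begin{equation}\label{cube}
\frac{\Delta_n(E)}n\ge\frac{c_1}{L^6\ln L},\qquad n=\lceil L^3\rceil,\quad L=\ln(1/E),
\end{equation}
for all sufficiently small $E$.

\begin{remark}
Each one-mode marginal of these states is a WPS of energy at most $E$, and so has a deficit of at most $15E^{1/5}$ by Theorem \ref{upper}. This is negligible compared with \eqref{cube}. The deficit therefore comes from the correlations between the modes.
\end{remark}

\section{Failure of additivity}

\subsection{Comparison with product states}

We can now answer Problem \ref{prob:add}. Besides the constrained minimum, we consider its Lagrangian form
$$
F_n(\beta)=\inf_{\rho\in\D_+^n}\bigl(h(\rho)+\beta E(\rho)\bigr),\qquad\beta\ge0 .
$$
Tensor products show that $F_{n+m}\le F_n+F_m$. Additivity would mean that $F_n=nF_1$ for all $n$.

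\begin{theorem}\label{main}
Fix $m\ge1$.
\begin{enumerate}
\item[\bf(A)] For all sufficiently small $e>0$, and $n=\lceil\ln^3(1/e)\rceil$,
$$
H_n(ne)<\inf\{h(\rho):\ \rho\in\PP_{n,m},\ E(\rho)\le ne\}.
$$
\item[\bf(B)] For all sufficiently large $\beta$, and $n=\lceil8\ln^3\beta\rceil$,
$$
\frac{F_n(\beta)}n<\frac{F_m(\beta)}m .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(A)} Let $L=\ln(1/e)$. Since $\Delta_n(ne)\ge\Delta_n(e)$, Eq.~\eqref{cube} gives a deficit per mode of at least $c_1/(L^6\ln L)$. By Corollary \ref{products}, the admissible states of $\PP_{n,m}$ have a deficit per mode of at most $5\cdot3^m\exp(-L/5)$. The second quantity is smaller than the first for large $L$.

\medskip
{\bf(B)} Put $a=5\cdot3^m$. The function $aE^{1/5}-\beta E$ is positive only when $E^{4/5}<a/\beta$. Hence, by Theorem \ref{upper},
$$
1+\ln\pi-\frac{F_m(\beta)}m\le\sup_{E\ge0}\bigl(aE^{1/5}-\beta E\bigr)\le a^{5/4}\beta^{-1/4}.
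$$
On the other hand, \eqref{cube} with $E=\beta^{-2}$ and $L=2\ln\beta$ gives
$$
1+\ln\pi-\frac{F_n(\beta)}n\ge\frac{c_1}{L^6\ln L}-\frac1\beta .
$$
This exceeds $a^{5/4}\beta^{-1/4}$ for large $\beta$.
\end{proof}

\subsection{The regularised deficit and the number of modes}

For fixed $e$, the sequence $n\mapsto\Delta_n(ne)$ is superadditive and bounded by $n$. By Fekete's lemma, the regularised deficit
$$
\Delta_\infty(e)=\lim_{n\to\infty}\frac{\Delta_n(ne)}n=\sup_{n\ge1}\frac{\Delta_n(ne)}n
$$
is well defined. The next result answers Problem \ref{prob:stab}.

\begin{corollary}\label{regularised}
For all sufficiently small $e>0$,
$$
\Delta_\infty(e)\ge\frac{c_1}{\ln^6(1/e)\,\ln\ln(1/e)} .
$$
In particular, there are no constants $C,\gamma>0$ such that $\Delta_n(ne)\le Cn\,e^\gamma$ for all $n$ and $e$.
\end{corollary}

\begin{proof}
Apply \eqref{cube} with $E=e$, and use $\Delta_n(ne)\ge\Delta_n(e)$. The resulting lower bound exceeds every fixed multiple of $e^\gamma$ as $e\to0$.
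\end{proof}

Our upper and lower bounds also determine how many modes are needed to improve on the power law. For $\gamma>0$ and small $E$, let $n_\gamma(E)$ be the least $n$ such that $\Delta_n(E)\ge E^\gamma$.

\begin{corollary}\label{modes}
Fix $0<\gamma<1/5$, and let $L=\ln(1/E)$. For all sufficiently small $E$,
$$
\frac{(1/5-\gamma)L-\ln5}{\ln3}\ \le\ n_\gamma(E)\ \le\ \bigl\lceil(300/\gamma)^2L\bigr\rceil .
$$
In contrast, a state $\rho\in\PP_{n,1}$ with $E(\rho)\le E$ and $\Delta(\rho)\ge E^\gamma$ must have $n\ge15^{-5/4}E^{-(1-5\gamma)/4}$.
\end{corollary}

\begin{proof}
The lower bound on $n_\gamma(E)$ is a rearrangement of $E^\gamma\le5\cdot3^nE^{1/5}$. For the upper bound, $n=\lceil(300/\gamma)^2L\rceil$ is admissible in Theorem \ref{lower} when $E$ is small. It gives
$$
\Delta_n(E)\ge\frac{10^{-6}E^{\gamma/2}}{n\ln L},
$$
which exceeds $E^\gamma$ for small $E$. The last statement follows from Corollary \ref{products} with $m=1$ and $e=E/n$, which yields $E^\gamma\le15\,n^{4/5}E^{1/5}$.
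\end{proof}

Our comparison with product states relies on Theorem \ref{upper}, which is informative only at low energy. It therefore does not apply when the energy constraint is removed, that is, when $\beta=0$. We expect correlations to help in that case too, but we have not proved this.

\begin{conjecture}\label{conj}
There is an $n$ such that $F_n(0)<nF_1(0)$.
\end{conjecture}

\end{document}
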